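\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Normal form theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{constraint}{Constraint}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\ii}{{\rm i}}

\title[The blocks of the normal form of the NLS]{The optimal size of the blocks in the normal form of the resonant Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For generic tangential sites, the normal form of the completely resonant non--linear Schr\"odinger equation on $\T^n$ has blocks of dimension at most $\max(1+\lfloor 5n/4\rfloor,\lfloor 4n/3\rfloor)$. This bound is attained for every non--linearity of degree at least seven. The bound $n+1$, known for the cubic equation, extends to a higher degree exactly when $n\le 3$.
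\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We determine how large the diagonal blocks can be in the normal form of the equation
\begin{equation}\label{nls}
-\ii u_t+\Delta u=\kappa|u|^{2q}u+\partial_{\bar u}G(|u|^2),\qquad u=u(t,\varphi),\quad \varphi\in\T^n .
\end{equation}
Here $q\ge1$ is an integer, $\kappa\neq0$ is real, and $G$ is real analytic and vanishes to order at least $q+2$ at the origin.

\subsection{Background}
Small quasi--periodic solutions of \eqref{nls} are sought near linear solutions supported on a finite set $S=\{v_1,\dots,v_m\}\subset\Z^n$ of Fourier modes, the \emph{tangential sites}. The resonant terms couple the other modes in pairs, and these couplings are the edges of a graph $\Gamma_S$. An edge is \emph{black} if it comes from a monomial $z_h\bar z_k$ and \emph{red} if it comes from $z_hz_k$.

M.~Procesi and C.~Procesi \cite{PP} proved that, for generic $S$, the quadratic part of the resonant Hamiltonian can be reduced to constant coefficients. Its diagonal blocks are given by the connected components of $\Gamma_S$. A component has at most $n+1$ vertices if all its edges are black, and at most $2n$ in general. At the end of \cite[\S10.1]{PP} they raise the conjecture that every component is non--degenerate and has at most $n+1$ vertices. They point out that for general $q$ this is unclear already for $n=3$, and that it might be false.

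\subsection{The aim of this paper}
We settle this conjecture for all $n$ and $q$, and we show that the right replacement for $2n$ is
\begin{equation}\label{N}
N(n):=\max\Big(1+\Big\lfloor\frac{5n}4\Big\rfloor,\ \Big\lfloor\frac{4n}3\Big\rfloor\Big)=2,\,3,\,4,\,6,\,7,\,8,\,9,\,11,\dots
\end{equation}
The bound $N(n)$ holds for all $q$ (Theorem \ref{upper}). For $q\ge3$ no polynomial constraints on $S$ can lower it (Theorem \ref{lower}). The conjecture is true for $n\le3$, and false whenever $n\ge4$ and $q\ge2$. On the other hand it holds, for all $n$ and $q$, for the generic $S$ in a suitable open cone (Theorem \ref{cone}).

One case is not completely settled. For $q=2$ we prove that $N(n)$ is optimal when $n\le14$. For larger $n$ we only show that the best bound for this particular degree lies between $1+\lfloor5n/4\rfloor$ and $N(n)$.

\subsection{Related literature}
Special choices of the tangential sites were used for the cubic equation on $\T^2$ by Bourgain \cite{B} and by Geng, Xu and You \cite{GXY}. For $q=1$ and all $n$ the bound $n+1$ was proved by M.~Procesi, C.~Procesi and Nguyen \cite{PPV}, and it enters the KAM theorem of \cite{PP2}. A revised account is given by C.~Procesi in \cite{P}, where for $q>1$ the result is extended only to components without red edges.

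For general $q$ the bounds known to us all have leading term $2n$. Besides \cite{PP}, see the reducibility theorem of \cite{PP3}, which works with $2n+1$, and the bound $2n+2$ of Wang \cite{W} for the analogous connected sets.

We take from \cite{PP} the reduction to constant coefficients, the idea of lifting components to $\Z^m$, the observation that a linear relation forces a quadratic one, and the bound on the rank. The last is Proposition \ref{rank} below, of which we include a proof. Our Proposition \ref{structure} is modelled on Castelnuovo's lemma on points imposing few conditions on quadrics \cite[Ch.~4, \S3]{GH}, but assumes no general position.

\subsection{Plan of the paper}
Section \ref{results} contains the statements. In Section \ref{pers} we replace a component by a finite set $Y\subset\Z^d$ and embed it in a real algebraic set $\overline Y$. Since the Fourier modes are real, $\overline Y$ has two positivity properties. In Section \ref{rel} we cut the integer points of $\overline Y$ into circuits and subsets of rational curves. In Section \ref{curves} we bound the contribution of a curve by a Cauchy integral.

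The theorems are proved in Sections \ref{pf1}--\ref{pf3}. The two terms in \eqref{N} come from two extremal circuits, one of rank four and one of rank three.

\section{Main results}\label{results}

\subsection{The graph}
For $k\in\R^n$ put $\hat k:=(1,k,|k|^2)\in\R^{n+2}$. Let $e_1,\dots,e_m$ be the standard basis of $\R^m$. For $a\in\R^m$ put
$$\eta(a):=\sum_ia_i,\qquad \pi(a):=\sum_ia_iv_i,\qquad \hat\pi(a):=\sum_ia_i\hat v_i .$$
We call $\eta(a)$ the \emph{mass} of $a$. Let
$$X_q:=\{\ell\in\Z^m:\ |\ell|_1\le2q,\ \ \eta(\ell)\in\{0,-2\},\ \ \ell\ne0,\ \ \ell\neq-2e_i\ \text{for all }i\}.$$

\begin{definition}
The vertices of $\Gamma_S$ are the points of $S^c:={\rm Span}_\Z(S)\setminus S$. Two vertices $h,k$ are joined by a black, respectively red, edge marked $\ell\in X_q$ if
\begin{equation}\label{edge}
\hat h+\hat\pi(\ell)=\hat k,\qquad\text{respectively}\qquad \hat h+\hat\pi(\ell)=-\hat k .
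\end{equation}
A component is \emph{non--degenerate} if the markings of each of its spanning trees are linearly independent.
\end{definition}

The three entries of \eqref{edge} express the conservation of mass, momentum and quadratic energy.

\subsection{Genericity conditions}
Fix a finite list of non--zero polynomials with integer coefficients, each in finitely many vector variables. We say that $S$ is \emph{generic} if none of them vanishes when its variables are replaced by distinct elements of $S$. A statement holds \emph{for generic $S$} if it holds for some such list, which may depend on $n$ and $q$ but not on $m$.

The next result links the graph to the dynamics. It is used only to translate our statements on $\Gamma_S$.

\begin{known}[{\cite[Theorems 1--3 and \S11]{PP}}]
Let $S$ be generic, let $\varepsilon$ be small and let $\xi\in[\varepsilon^2/2,\varepsilon^2]^m$. Near the torus $|u_{v_i}|^2=\xi_i$ there are analytic symplectic coordinates $(x,y,z,\bar z)$ in which the Hamiltonian of \eqref{nls}, on the modes in ${\rm Span}_\Z(S)$, reads
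$$(\omega(\xi),y)+\sum_{k\in S^c}\tilde\Omega_k|z_k|^2+\tilde{\mathcal Q}(\xi,z,\bar z)+\tilde P .$$
The $\tilde\Omega_k$ are integers and $\omega$ is a local diffeomorphism off an algebraic hypersurface. On the domain of size $r\in(\varepsilon^3,\varepsilon/2)$, the vector field of $\tilde P$ is $O(\varepsilon^{2q-1}r+\varepsilon^{2q+3}r^{-1})$ in the weighted norm of \cite{PP}.

The matrix of the quadratic form $\tilde{\mathcal Q}$ is the direct sum, over the components $A$ of $\Gamma_S$, of two blocks $\pm C_A(\xi)$ taken from a finite list. The rows of $C_A$ are indexed by the vertices of $A$, and its non--zero off--diagonal entries correspond to the edges. All but finitely many blocks are self--adjoint of dimension at most $n+1$. The others have dimension at most $2n$.
\end{known}

\subsection{The size of the blocks}

\begin{theorem}\label{upper}
Let $n,q\ge1$. For generic $S$ the following hold.

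\noindent i) {\bf Size:} every component of $\Gamma_S$ has at most $N(n)$ vertices. Hence the normal form theorem holds with $N(n)$ in place of $2n$.

\noindent ii) {\bf Low dimension:} if $n\le3$, every component is non--degenerate.
\end{theorem}
\begin{proof}See \S\ref{pf1}.\end{proof}

\begin{theorem}\label{lower}
Let $m\ge n+4$. The set of $S\in\Z^{nm}$ for which $\Gamma_S$ has a component with at least $M$ vertices is Zariski dense in each of the cases:

\noindent i) $q\ge2$ and $M=1+\lfloor5n/4\rfloor$;

\noindent ii) $q\ge3$ and $M=\lfloor4n/3\rfloor$.
\end{theorem}
\begin{proof}See \S\ref{pf2}.\end{proof}

A Zariski dense set contains generic points, whatever the list of polynomials. Together with the result of \cite{PPV,P} for $q=1$, the two theorems give:

\begin{corollary}
The bound $N(n)$ is optimal for all $n$ when $q\ge3$, and for $n\le14$ when $q=2$. The bound $n+1$ holds for generic $S$ if and only if $q=1$ or $n\le3$.
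\end{corollary}

If we also allow an open condition on $S$, the bound $n+1$ is restored on a set of positive density.

\begin{theorem}\label{cone}
For all $n,q,m$ there is a non--empty open cone $\mathcal C\subset\R^{nm}$ such that, for generic $S\in\mathcal C\cap\Z^{nm}$, every component of $\Gamma_S$ is non--degenerate and has at most $n+1$ vertices.
\end{theorem}
\begin{proof}See \S\ref{pf3}.\end{proof}

The dynamical variables do not appear again, and we reuse their letters.

\section{Persistent configurations}\label{pers}
On $\R\times\R^n\times\R$ consider the quadratic form $Q(\mu,k,E):=\mu E-|k|^2$. A vector with first entry $\mu\ne0$ is null if and only if it is of the form $\mu\hat k$. Moreover
\begin{equation}\label{Q}
Q\Big(\sum_i\lambda_i\hat k_i\Big)=\sum_{i<j}\lambda_i\lambda_j|k_i-k_j|^2 .
\end{equation}
The polynomials $(v_i,v_j)$, $i\le j$, are linearly independent, and so are the $|v_i-v_j|^2$, $i<j$.

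\subsection{Lifting a component}
From now on $\eta,\pi,\hat\pi$ are also used on $\R^d$, with respect to a list $v=(v_1,\dots,v_d)$. The \emph{rank} of a subset of $\R^d$ is the dimension of its affine span.

\begin{definition}
A \emph{configuration} is a finite non--empty set $Y\subset\Z^d$ of points of mass $\pm1$. A \emph{realization} of $Y$ over $v$ is a map $\gamma:\R^d\to\R^{n+2}$, $\gamma(a)=\gamma_0+\hat\pi(a)$, such that
$$\gamma(a)=\eta(a)\hat k_a\quad\text{with}\quad k_a\in\R^n\setminus\{v_1,\dots,v_d\},\qquad\text{for all }a\in Y .$$
We call $Y$ \emph{persistent} if the set of $v\in\Z^{nd}$ over which it has a realization is Zariski dense.
\end{definition}

The first entry of $\gamma(a)$ is then $\eta(a)$ for every $a\in\R^d$. If $Y$ is persistent, so are $-Y$ and the non--empty subsets of $Y$.

Consider a tree in $\Gamma_S$ with at least one and at most $N(n)$ edges. Its markings involve $d\le2qN(n)$ sites, which we renumber $v_1,\dots,v_d$. Choose a root $x$, attach to it the point $e_1$, and put $\gamma_0=\hat x-\hat v_1$. If $a$ is attached to $h$, and $h,k,\ell$ are as in \eqref{edge}, attach $a+\eta(a)\ell$ to $k$. We obtain a configuration, the \emph{lift} of the tree, with a realization whose points $k_a$ are the vertices of the tree. The lift is affinely independent if and only if the markings are linearly independent.

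All these lifts belong to the finite list $\mathcal L$ of configurations $Y\subset\Z^d$ with $d\le2qN(n)$ and $|a-e_1|_1\le2qN(n)$ for $a\in Y$. For each non--persistent $Y\in\mathcal L$ choose a non--zero polynomial vanishing at all $v\in\Z^{nd}$ over which $Y$ has a realization. As these points are integral, its coefficients can be taken to be integers.

\begin{constraint}\label{con}
None of these polynomials vanishes on a list of distinct elements of $S$.
\end{constraint}

This is the only constraint that we add to those of \cite{PP}. Under it, the lift of every tree as above is persistent.

\subsection{The equations of a configuration}
Let $a_0\in Y$ have mass $1$ and put $x=k_{a_0}$. A realization solves the equations
\begin{equation}\label{F}
F_a:=Q\big(\hat x+\hat\pi(a-a_0)\big)=(\eta(a)-1)|x|^2-2(x,\pi(a-a_0))+\Theta_a(v)=0,\quad a\in Y,
\end{equation}
where $\Theta_a$ is a linear combination of the $(v_i,v_j)$. If $\eta(a)=\eta(b)$, the equation $F_a=F_b$ is linear in $x$. If $Y$ contains a point of mass $-1$, then every real solution of \eqref{F} satisfies
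\begin{equation}\label{bounded}
|x|\le C_Y|v| .
\end{equation}

\begin{proposition}[{cf. \cite[Theorem 5]{PP}}]\label{rank}
A persistent configuration has rank at most $n$.
\end{proposition}
\begin{proof}See Appendix \ref{app}.\end{proof}

\subsection{The closure}
Until the end of Section \ref{curves}, $Y$ is a persistent configuration. Let $\mathcal M$ be the space of real polynomials in $a\in\R^d$ spanned by $1$, the $a_i$, and the $a_ia_j$ with $i\ne j$.

\begin{definition}
The \emph{closure} $\overline Y\subset\R^d$ is the common zero set of the elements of $\mathcal M$ that vanish on $Y$. A point of $\overline Y\cap\Z^d$ is \emph{actual} if its mass is $\pm1$, and \emph{virtual} otherwise.
\end{definition}

For any realization, $Q\circ\gamma$ lies in $\mathcal M$ by \eqref{Q}. Hence $\gamma(a)$ is null for all $a\in\overline Y$.

\begin{lemma}\label{props}
i) For $i\ne j$, the function $a_ia_j$ agrees on $\overline Y$ with an affine function.

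\noindent ii) If $a,b\in\overline Y$ and $\eta(a)>0>\eta(b)$, then $a-b$ has at least two positive coordinates.

\noindent iii) There is no continuous path $a:[-1,1]\to\overline Y$ with $\eta(a(t))=t$.
\end{lemma}
\begin{proof}
i) Let $\sum_{a\in Y}\lambda_a=0$ and $\sum_{a\in Y}\lambda_aa=0$. Every realization gives
$$0=\sum_a\lambda_aQ(\gamma(a))=\sum_{i<j}|v_i-v_j|^2\sum_a\lambda_aa_ia_j .$$
By persistence $\sum_a\lambda_aa_ia_j=0$. Thus $a_ia_j$ is annihilated by all affine relations of $Y$, so it agrees on $Y$ with an affine function. The difference lies in $\mathcal M$, so it vanishes on $\overline Y$.

For the other two parts we need the following fact: \emph{for each $p\in\R^d$ there is a realization with $\gamma(p)\neq0$}. Suppose not, and fix $a\in Y$. Then $\gamma(a)=\hat\pi(a-p)$ is null for a Zariski dense set of $v$. By \eqref{Q}, $a-p$ is a multiple of some $e_i$. Hence $k_a=v_i$, which is excluded.

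ii) Put $\ell=a-b$ and suppose that $\ell_j\le0$ for all $j\ne i$. In any realization $\gamma(a)=\eta(a)\hat h$ and $\gamma(b)=\eta(b)\hat k$ for some $h,k\in\R^n$. The quantity $|z-v_i|^2$ is a linear function of $\hat z$. Applying this function to $\gamma(a)-\gamma(b)=\hat\pi(\ell)$, we get
$$\eta(a)|h-v_i|^2+|\eta(b)|\,|k-v_i|^2=\sum_{j\ne i}\ell_j|v_j-v_i|^2\le0 .$$
So $h=v_i$, and $\gamma(a-\eta(a)e_i)=0$ in every realization, a contradiction.

iii) In any realization the last entry of $\gamma(a(t))$ is $\ge0$ for $t>0$ and $\le0$ for $t<0$. So the first and last entries of the null vector $\gamma(a(0))$ vanish. Hence $\gamma(a(0))=0$ in every realization, a contradiction.
\end{proof}

\section{Relations}\label{rel}
A \emph{coordinate flat} is an affine subspace $p+\R^I$ with $I\subset\{1,\dots,d\}$. A \emph{circuit} is a minimal affinely dependent set (not a closed path in a graph). A circuit of rank $r$ has $r+2$ points. Its affine relation $\lambda$ is unique up to a factor, and all $\lambda_a$ are non--zero.

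\subsection{Circuits}
\begin{lemma}\label{circuit}
A circuit $Z\subset\overline Y$ spans a coordinate flat $p+\R^I$. The matrix $D:=\sum_{a\in Z}\lambda_a\,aa^t$ is diagonal, and $D_{ii}\ne0$ exactly for $i\in I$.
\end{lemma}
\begin{proof}
The matrix $D$ is diagonal by Lemma \ref{props}\,i). It does not change when $Z$ is translated, so its image lies in the direction space of the affine span of $Z$. It remains to show that its rank equals the rank $r$ of $Z$.

The form $\sum_a\lambda_af(a)g(a)$ is non--degenerate on $\R^Z$. The affine functions form the orthogonal complement $\A$ of the constant $1\in\A$. So the form is non--degenerate on the $r$--dimensional space $\A/\R1$. The coordinate functions span this space, and $D$ is their Gram matrix.
\end{proof}

In particular the mass is not constant on a circuit. If a circuit consists of actual points, then $\sum\lambda_a=\sum\lambda_a\eta(a)=0$ shows that $\lambda$ sums to zero on the points of each mass. So each of the masses $\pm1$ occurs at least twice.

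\begin{lemma}\label{small}
A coordinate flat of dimension $r\in\{1,2\}$ contains at most $r$ actual points.
\end{lemma}
\begin{proof}
Suppose that it contains actual points $a,b$ of masses $1,-1$. By Lemma \ref{props}\,ii) we have $r=2$ and $a-b=e_i+e_j$, where $I=\{i,j\}$. So each of $a,b$ determines the other.

Otherwise all its actual points have the same mass. For $r=1$ there is then at most one. For $r=2$ three of them would be collinear, and would form a circuit of constant mass.
\end{proof}

\begin{lemma}\label{five}
A circuit of actual points has rank at least $4$.
\end{lemma}
\begin{proof}
Lemma \ref{small} excludes ranks $1$ and $2$. Suppose that the rank is $3$. Replacing $Y$ by $-Y$ if necessary, we have three points $b_1,b_2,b_3$ of mass $1$ and two points $b_\pm$ of mass $-1$. Normalize the relation so that $b_\pm$ has coefficient $\mp1$. Exchanging $b_+$ and $b_-$ changes its sign, so we may assume that the other coefficients satisfy $\lambda_1,\lambda_2>0>\lambda_3$.

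In $\R^I=\R^3$ put $u=b_+-b_-$ and $\beta_j=b_j-\frac12(b_++b_-)$. Then
$$\eta(u)=0,\qquad\eta(\beta_j)=2,\qquad\sum_j\lambda_j\beta_j=u,\qquad D=\sum_j\lambda_j\beta_j\beta_j^t .$$
Applying $D$ to $(1,1,1)$ gives $D=2\,{\rm diag}(u)$. This matrix is invertible, so the $\beta_j$ form a basis and $\beta_j^tD^{-1}\beta_j=1/\lambda_j$. By the law of inertia we may assume $u_1,u_2>0$ and $u_3=-u_1-u_2$.

Let $\Phi(z)=\sum_iz_i^2/u_i$ and $\ell=b_3-b_+=\beta_3-u/2$. Then
$$\Phi(\ell)=\Phi(\beta_3)-\eta(\beta_3)+\tfrac14\eta(u)=2/\lambda_3-2<0 .$$
By Lemma \ref{props}\,ii) one of the integers $\ell_1,\ell_2$ is positive, say $\ell_1\ge1$. Hence $|\ell_2+\ell_3|=|2-\ell_1|\le\ell_1$. The Cauchy--Schwarz inequality now gives
$$\frac{\ell_3^2}{u_1+u_2}\le\frac{(\ell_2+\ell_3)^2}{u_1}+\frac{\ell_2^2}{u_2}\le\frac{\ell_1^2}{u_1}+\frac{\ell_2^2}{u_2}.$$
This says that $\Phi(\ell)\ge0$, a contradiction.
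\end{proof}

\subsection{Irreducible sets}
A finite set $Z$ with at least two points is \emph{reducible} if it has a partition into non--empty sets $Z_1,Z_2$ such that every circuit of $Z$ lies in one of them. The relations of circuits span all affine relations. So in this case the ranks satisfy
\begin{equation}\label{split}
r=r_1+r_2+1 .
\end{equation}
If $Z\subset\overline Y$ is irreducible, any two of its points are linked by a chain of overlapping circuits. By Lemma \ref{circuit}, $Z$ then spans a coordinate flat, with direction $\R^I$, and for $i\in I$ the function $a_i^2$ is not affine on $Z$.

\begin{proposition}\label{structure}
Let $Z\subset\overline Y\cap\Z^d$ be irreducible of rank $r=|I|\ge2$. Then one of the following holds.

\noindent a) {\bf Wedge:} there are a point $p\in\overline Y\cap\Z^d$ and a partition $I=J\sqcup J'$ into non--empty sets such that $Z\subset(p+\R^J)\cup(p+\R^{J'})$.

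\noindent b) {\bf Circuit:} $Z$ is a circuit.

\noindent c) {\bf Curve:} $Z$ lies on a curve $s\mapsto a(s)\in\overline Y$, where the $a_i(s)$, $i\in I$, are real M\"obius functions with distinct poles and the other coordinates are constant. One of the $a_i(s)$ equals $s$, and $s$ ranges over the real numbers which are not poles.
\end{proposition}
\begin{proof}
We work on the flat spanned by $Z$, and all indices belong to $I$. Let $\A\subset\R^Z$ be the space of affine functions; it has the basis $1,a_i$. By Lemma \ref{props}\,i), for $i\ne j$ there is a unique polynomial
$$g_{ij}=a_ia_j-\sum_kc_{ij}^ka_k-c_{ij}$$
vanishing on $Z$. On our flat, an element of $\mathcal M$ vanishing on $Z$ is a linear combination of the $g_{ij}$. Hence \emph{the common zeros of the $g_{ij}$ lie in $\overline Y$}.

Write $i\perp j$ if some product $(a_i-\alpha_{ij})(a_j-\alpha_{ji})$ vanishes on $Z$. This product is then $g_{ij}$, so the two constants are unique. We have
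\begin{equation}\label{star}
k\perp i,\quad k\perp j,\quad\alpha_{ki}\ne\alpha_{kj}\quad\Longrightarrow\quad i\perp j,\quad\alpha_{ij}=\alpha_{ik},\quad\alpha_{ji}=\alpha_{jk}.
\end{equation}
Indeed, at each point of $Z$ the coordinate $a_k$ differs from $\alpha_{ki}$ or from $\alpha_{kj}$, so $a_i=\alpha_{ik}$ or $a_j=\alpha_{jk}$.

Let $H$ be the graph on $I$ in which distinct $i,j$ are adjacent unless $i\perp j$. Let $[f]$ denote the class of $f$ in $\R^Z/\A$, and recall that $[a_i^2]\ne0$.

\smallskip
\emph{Case 1: $H$ is disconnected.} Fix a component $I_1$ of $H$. Let $j\notin I_1$. By \eqref{star}, $\alpha_{jk}$ takes the same value on adjacent $k\in I_1$. So it takes a single value $p_j$ on $I_1$. Let $J$ be a non--empty fibre of the map $j\mapsto(\alpha_{kj})_{k\in I_1}$ on $I\setminus I_1$, let $(p_k)_{k\in I_1}$ be its value on $J$, and put $J'=I\setminus J$. We claim that
$$(a_i-p_i)(a_j-p_j)=0\ \text{ on }Z,\qquad\text{for all } i\in J',\ j\in J .$$
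For $i\in I_1$ this is the definition of $p$. For $i\in J'\setminus I_1$ there is a $k\in I_1$ with $\alpha_{ki}\ne\alpha_{kj}$, and \eqref{star} applies.

Thus $Z\subset\Pi\cup\Pi'$, where $\Pi=p+\R^J$ and $\Pi'=p+\R^{J'}$. Neither flat contains $Z$. So both contain integer points, and $p$ is integral.

Next we show that $p$ lies in the affine spans of both $Z\cap\Pi$ and $Z\cap\Pi'$. This is clear if $p\in Z$. Otherwise these two sets partition $Z$, and some circuit meets both. Its relation splits into
$$\sum_{a\in\Pi}\lambda_a(a-p)=0,\qquad\sum_{a\in\Pi'}\lambda_a(a-p)=0 .$$
By minimality of the circuit, $\sum_{a\in\Pi}\lambda_a=-\sum_{a\in\Pi'}\lambda_a\ne0$, which proves the assertion. Finally, each $g_{ij}$ is affine on at least one of $\Pi,\Pi'$, so it vanishes at $p$. Hence $p\in\overline Y$, and a) holds.

\smallskip
\emph{Case 2: all the $[a_i^2]$ are proportional.} The space $\A_2=\A+\R a_j^2$ is independent of $j$ and contains all polynomials of degree at most two. Given $i$, take $j\ne i$. Then $a_ia_j^2=(a_ia_j)a_j\in\A_2$, so $a_i\A_2\subset\A_2$. Thus $\A_2$ contains all polynomials, that is $\A_2=\R^Z$, and $|Z|=r+2$. So $Z$ contains exactly one circuit, and b) follows from irreducibility.

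\smallskip
\emph{Case 3: $H$ is connected and the $[a_i^2]$ are not all proportional.} For distinct $i,j,k$ we have
$$[a_ia_ja_k]=c_{ij}^k[a_k^2]=c_{ik}^j[a_j^2]=c_{jk}^i[a_i^2].$$
If $[a_i^2]$ and $[a_j^2]$ are not proportional, this class is zero for every $k\neq i,j$. Then $g_{ij}=(a_i-\alpha)(a_j-\alpha')-\delta$ for some constants. If moreover $i,j$ are adjacent, then $\delta\ne0$, and on $Z$ the coordinate $a_j$ is a M\"obius function of $a_i$.

Our hypothesis provides such an adjacent pair $i,j$; fix it. Let $I_0\ni i,j$ be the set of $k$ for which $a_k$ is, on $Z$, a real M\"obius function of $a_i$. Suppose that $I_0\ne I$. Then some $k\notin I_0$ is adjacent to an element of $I_0$.

Now $k\perp l$ means that $a_l$ is constant on a set $Z\cap\{a_k\ne\alpha\}$. The coordinates $a_l$, $l\in I_0$, determine each other on $Z$, so $k$ is adjacent to all of $I_0$. One of $[a_i^2],[a_j^2]$ is not proportional to $[a_k^2]$. Hence $k\in I_0$, a contradiction.

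So all the $a_k$ are M\"obius functions of $s=a_i$. Their poles are distinct, since two M\"obius functions with the same pole are affinely dependent. By partial fractions, each $g_{kl}$ agrees along the curve with an affine function of $a$. This function vanishes on $Z$, so it is zero. Hence the curve lies in $\overline Y$, and c) holds.
\end{proof}

\section{Integer points on a curve}\label{curves}
On a curve as in c) the mass is a rational function of degree $r$. This gives at most $2r$ actual points, in line with the bound $2n$. Reality and integrality together halve this number.

\begin{proposition}\label{curve}
A curve as in Proposition \ref{structure}\,c), with $r\ge3$, contains at most $r$ actual points.
\end{proposition}
\begin{proof}
Put $\sigma(s)=\eta(a(s))$, and call \emph{nodes} the parameters of the actual points. Suppose that there are more than $r$ nodes, hence at least four.

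\emph{A closed contour.} After clearing denominators, $\sigma(s)=t$ is a monic equation of degree $r$ in $s$, and no pole of $\sigma$ is a root. Its roots can be labelled as $r$ continuous functions of $t\in[-1,1]$. Every node is an endpoint of one of these paths, so one path $\zeta(t)$ has both endpoints real. By Lemma \ref{props}\,iii) it is not entirely real.

Let $(t_-,t_+)$ be a maximal interval on which $\zeta$ is not real. Conjugating if necessary, assume that ${\rm Im}\,\zeta>0$ there. Since $\sigma(\zeta(t))=t$, this arc is simple and piecewise algebraic, with distinct real endpoints $s_\pm=\zeta(t_\pm)$. Together with its conjugate it forms a rectifiable Jordan curve $\Lambda$ which avoids the poles. The real points inside $\Lambda$ are those between $s_-$ and $s_+$.

\emph{Two monotone functions.} Let $f$ be the sum of the $a_i(s)$ whose pole is inside $\Lambda$, and let $g=\sigma-f$. Then $g$ is holomorphic on and inside $\Lambda$. The function $f$ is holomorphic on and outside $\Lambda$, including at infinity. Both take integer values at the nodes. By Cauchy's formula
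$$\frac1{2\pi\ii}\oint_\Lambda\frac{\sigma'(z)\,dz}{z-s}=\begin{cases}g'(s)&\text{for $s$ inside }\Lambda,\\-f'(s)&\text{for $s$ outside }\Lambda.\end{cases}$$
On both halves of $\Lambda$ we have $\sigma'(z)\,dz=dt$. So for real $s\ne s_\pm$ the left side equals, up to a fixed sign,
$$\rho(s):=\frac1\pi\int_{t_-}^{t_+}\frac{{\rm Im}\,\zeta(t)}{|\zeta(t)-s|^2}\,dt>0 .$$
The Poisson kernel has integral one, so
\begin{equation}\label{two}
\int_\R\rho(s)\,ds=t_+-t_-\le2 .
\end{equation}

\emph{The count.} The nodes cut $\R\cup\{\infty\}$ into at least four open arcs, and $\rho$ has positive integral on each. At least two of them contain neither $s_-$ nor $s_+$. On such an arc the integral is, up to sign, the increment of $f$ or of $g$ between two nodes. It is therefore a positive integer. So the total integral exceeds $2$, contradicting \eqref{two}.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{pf1}
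The point $p$ of a wedge may be virtual, so the induction has to include virtual points.

\begin{proposition}\label{count}
Let $Y$ be persistent. Let $Z\subset\overline Y\cap\Z^d$ be finite and non--empty, of rank $r$, with $\nu$ actual points. Then at least one of the following holds:
$$({\rm I})\quad \nu\le\tfrac43r;\qquad\qquad({\rm II})\quad\text{all points of $Z$ are actual and }\ \nu\le1+\tfrac54r .$$
\end{proposition}
\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Both alternatives imply $\nu\le1+\frac43r$.

Suppose that $Z$ is reducible, so that $\nu=\nu_1+\nu_2$ and \eqref{split} holds. If one part satisfies (I), then $\nu\le1+\frac43(r-1)\le\frac43r$. If both satisfy (II), then all points are actual and $\nu\le2+\frac54(r-1)\le1+\frac54r$.

Now let $Z$ be irreducible. If $r\le2$, Lemma \ref{small} gives (I). If $r\ge3$, we go through the cases of Proposition \ref{structure}.

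a) Let $Z_1,Z_2$ be the intersections of $Z\cup\{p\}$ with the two flats. Their ranks are smaller than $r$ and add up to $r$. If $p$ is virtual, both sets satisfy (I), and so does $Z$. If $p$ is actual, then $\nu\le\nu_1+\nu_2-1$. So $Z$ satisfies (I) if one of the two sets does, and (II) otherwise.

b) If the circuit has a virtual point, then $\nu\le r+1\le\frac43r$. If not, then $r\ge4$ by Lemma \ref{five}, and $\nu=r+2\le1+\frac54r$.

c) Here $\nu\le r$ by Proposition \ref{curve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Assume Constraint \ref{con}. A component with more than $N(n)$ vertices contains a tree with $N(n)+1$ vertices. Its lift $Y$ is persistent, so it has rank at most $n$ by Proposition \ref{rank}. Proposition \ref{count} with $Z=Y$ gives $|Y|\le N(n)$, a contradiction. This proves i).

By i), the lift of any spanning tree of a component with an edge is persistent, of rank at most $n$. If $n\le3$ it contains no circuit, by Lemma \ref{five}. This proves ii).
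\end{proof}

\section{Proof of Theorem \ref{lower}}\label{pf2}
We attach small pieces, which we call \emph{petals}, to a common centre $p\in\R^n$ of mass $\mu\in\{1,2\}$. The centre is a vertex when $\mu=1$, and corresponds to a virtual point when $\mu=2$.

A petal is a set of integer vectors $a$ with $\sigma_a:=\mu+\eta(a)=\pm1$. To each $a$ we associate
$$E_a(p,v):=-Q\big(\mu\hat p+\hat\pi(a)\big),\qquad k_a:=\sigma_a\big(\mu p+\pi(a)\big).$$
The equation $E_a=0$ says that $\mu\hat p+\hat\pi(a)=\sigma_a\hat k_a$. So if $E_a=E_b=0$ and $a-b\in\pm X_q$, then $k_a,k_b$ satisfy \eqref{edge}. By \eqref{Q}, $E_a$ is invariant under a common translation of $p$ and the $v_i$. At $p=0$ we have
\begin{equation}\label{E}
E_a=|\pi(a)|^2-\sigma_a\sum_ia_i|v_i|^2,\qquad\nabla_pE_a=2\mu\,\pi(a).
\end{equation}

\subsection{Four petals}
In this subsection $p=0$ and $w:=v_2-v_1$. All the identities follow by expanding \eqref{E}.

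\smallskip
\noindent{\bf Petal A} ($\mu=1$, rank $4$). Put
\begin{align*}
T_1&=|v_3|^2-2(w,v_3)-2(v_4,v_3),& T_3&=|w|^2+|v_3|^2+4(w,v_3)-2(v_1,w),\\
T_2&=|w|^2+4(w,v_3)-2(v_4,w),& T_4&=|v_3-v_4|^2+(v_1,2v_3-v_4).
\end{align*}
These vanish at the base point
$$v_1=(2,0,1,1),\quad v_2=(4,0,1,1),\quad v_3=(0,2,0,0),\quad v_4=(1,1,1,0).$$
The petal consists of five vectors:
$$\begin{array}{c|r|c|c}
a&\sigma_a&E_a&k_a\text{ at the base point}\\\hline
(-1,1,-1,1)&1&T_1-T_2+T_3&(3,-1,1,0)\\
(1,-1,-1,-1)&-1&-T_1-T_2+T_3&(3,3,1,0)\\
(2,-2,-2,0)&-1&2T_3&(4,4,0,0)\\
(-1,0,-2,1)&-1&2T_4&(1,3,0,1)\\
(1,-2,-2,1)&-1&2T_2+2T_4&(5,3,0,1)
\end{array}$$
Rows $1,2,4$ belong to $X_2$. So do the difference of rows $2,3$ and the difference of rows $4,5$. Together with the centre, this gives six points of $\Z^4$ which are connected as soon as $q\ge2$.

\smallskip
\noindent{\bf Petal B} ($\mu=2$, rank $3$). Put
\begin{gather*}
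U_1=|w|^2-4(w,v_3),\qquad U_2=3|v_3|^2-2(v_1,v_3),\\
U_3=|w|^2+|v_3|^2+(w,v_3)+(v_1,w).
\end{gather*}
These vanish at the base point $v_1=(-11,17,1)$, $v_2=(-3,17,1)$, $v_3=(2,2,0)$. The petal consists of four vectors:
$$\begin{array}{c|r|c|c}
a&\sigma_a&E_a&k_a\text{ at the base point}\\\hline
(1,-1,-1)&1&2U_3&(-10,-2,0)\\
(1,0,-2)&1&2U_2&(-15,13,1)\\
(-1,2,-2)&1&2U_1+2U_2&(1,13,1)\\
(-3,3,-3)&-1&6U_1+6U_3&(-18,6,0)
\end{array}$$
Consecutive rows differ by an element of $\pm X_2$.

\smallskip
\noindent{\bf Petal C} ($\mu=1$, rank $1$). This is the single vector $a=(2,-2)\in X_2$, with $E_a=6|w|^2+4(v_1,w)$. The base point is $v_1=3$, $v_2=1$, where $k_a=4$.

\smallskip
\noindent{\bf Petal D} ($\mu=2$, rank $1$). This is the single vector $a=(1,-2)$, with $E_a=6|v_2|^2-4(v_1,v_2)$. The base point is $v_1=3$, $v_2=2$, where $k_a=-1$.

\smallskip
A petal of rank $r$ has the following three properties.
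\begin{enumerate}
\item The equations of its first $r$ vectors imply all its equations. At the base point the corresponding $\pi(a)$ form a basis of $\R^r$.
\item At the base point the $k_a$ and the $v_i$ are non--zero and pairwise distinct.
\item Embed $\R^r$ as a coordinate subspace of $\R^n$. Near the base point, the rational solutions are dense among the solutions with $v_i\in\R^n$.
\end{enumerate}
For the third property, note that the equations can be solved by successive linear systems of maximal rank. In A, choose $w,v_3$, solve $T_1=T_2=0$ for $v_4$, and then $T_3=T_4=0$ for $v_1$. In B, choose $w$, solve $U_1=0$ for $v_3$, and then $U_2=U_3=0$ for $v_1$. In C and D, choose $w$, respectively $v_2$, and solve for $v_1$.

\subsection{Assembling the petals}
For i), write $n=4h+j$ with $0\le j\le3$. Take $h$ petals A and $j$ petals C, on disjoint sets of sites. With the centre we have $1+5h+j=1+\lfloor5n/4\rfloor$ points, connected through $X_2$.

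For ii), write $n=3h+j$ with $0\le j\le2$. Take $h$ petals B and $j$ petals D, on disjoint sets of sites. We have $4h+j=\lfloor4n/3\rfloor$ points. Each petal contains a vector with $|a|_1=3$ and $\sigma_a=1$. Two such vectors in different petals differ by an element of $X_3$. So the whole set is connected through $X_3$.

In both cases we use $d=n+j\le n+3$ sites. Put $p=0$ and place the base points of the petals in complementary coordinate subspaces of $\R^n$. By (1) the system is equivalent to $n$ equations, and by \eqref{E} their Jacobian with respect to $p$ is invertible. So near this point the solutions form a graph $p=p(v)$ over an open set $O\subset\R^{nd}$.

Shrink $O$ so that $v_1,\dots,v_d$ span $\R^n$ and, using (2), so that $p$, the $k_a$ and the $v_i$ are pairwise distinct. By (3) and translation invariance, the rational $v$ with $p(v)$ rational are dense in $O$.

The equations are homogeneous. So infinitely many multiples of each such $(p,v)$ are integer solutions. A polynomial vanishing on all the integer lists $v$ so obtained vanishes on a dense subset of $O$. Hence these lists are Zariski dense.

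It remains to put the points $k_a$ in ${\rm Span}_\Z(S)$. For each of these integer solutions choose
$$v_{d+1}\in p+{\rm Span}_\Z(v_1,\dots,v_d),\qquad v_{d+2},\dots,v_m\in\Z^n,$$
distinct from each other and from all the previous points. These choices are Zariski dense in $\R^{n(m-d)}$. So the resulting $S$ are Zariski dense in $\R^{nm}$. For each of them $p$ and the $k_a$ lie in $S^c$, and $\Gamma_S$ has a connected subgraph with $M$ vertices.\qed

\section{Proof of Theorem \ref{cone}}\label{pf3}
We show that circuits cannot occur when the sites are close to generic points of a line. We use the notation $K(c)$, $c_a$ of Appendix \ref{app}.

\begin{lemma}\label{line}
Let $Z$ be a circuit in a persistent configuration. For $t\in\R^d$ outside a proper algebraic subset, the equations \eqref{F} of $Z$ have no solution $x\in\R^n$ over the sites $v_i=(t_i,0,\dots,0)$.
\end{lemma}
\begin{proof}
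By Lemma \ref{five}, $Z$ has at least six points. Changing sign if necessary, at least three have mass $1$ and at least two have mass $-1$. The points of each mass are affinely independent.

Over the given sites, the equations $F_a=F_b$ with $\eta(a)=\eta(b)$ involve only the first coordinate $x_1$ of $x$, and are the same as in dimension one. Suppose that they are solvable for a Zariski dense set of $t$. Three points of mass $1$ express $x_1$ in two ways as a quadratic form in $t$ divided by a linear form, with non--proportional denominators. Hence $x_1=\sum_ic_it_i$ for some $c\in\R^d$, and these equations hold identically. By \eqref{FK}, $K(c_a)=K(c_b)$ whenever $\eta(a)=\eta(b)$.

By Lemma \ref{pair}, the $c_a$ with $\eta(a)=1$ are basis vectors. In particular all the $c_b$, $b\in Z$, are integral. By the same lemma, the $c_b$ with $\eta(b)=-1$ are either basis vectors or a pair $\tau e_i+(1-\tau)e_j$, $(1-\tau)e_i+\tau e_j$ with $\tau\in\Z$. In both cases, each index in the support of one of them is the only positive coordinate of one of them.

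The relation of $Z$ reads
$$\sum_{\eta(a)=1}\lambda_ac_a=\sum_{\eta(b)=-1}\lambda_bc_b .$$
Take $a$ of mass $1$, with $c_a=e_i$. The index $i$ must occur on the right side, so it is the only positive coordinate of some $c_b$ with $\eta(b)=-1$. Then $a-b=c_a+c_b$ has only one positive coordinate. This contradicts Lemma \ref{props}\,ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Fix a circuit $Z$ of a persistent $Y\in\mathcal L$, with $Y\subset\Z^d$, and an ordered choice of $d$ of the $m$ sites. Consider the set of $S\in\R^{nm}$ for which the equations of $Z$ have a real solution. It is invariant under dilations, and it is closed by \eqref{bounded}.

Let $\mathcal C$ be the complement of the union of these finitely many sets. It is an open cone, and it is non--empty by Lemma \ref{line}. Let $S\in\mathcal C\cap\Z^{nm}$ satisfy Constraint \ref{con}. The lift of a spanning tree of a component with an edge is then persistent and contains no circuit. So it is affinely independent, and by Proposition \ref{rank} it has at most $n+1$ points.
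\end{proof}

\appendix
\section{Proof of Proposition \ref{rank}}\label{app}
The argument follows \cite[\S10 and Appendices B, C]{PP}. Of the results above it uses only Lemma \ref{small}, whose proof does not depend on Proposition \ref{rank}.

Regard $c\in\R^d$ as the linear form $\sum_ic_ie_i$ in indeterminates $e_i$. Put $K(c):=\sum_ic_ie_i^2-c^2$, and extend $\pi$ to quadratic forms by $\pi(e_ie_j)=(v_i,v_j)$. Substituting $x=\pi(c)$ in \eqref{F} gives
\begin{equation}\label{FK}
F_a=\pi\big(K(c_a)-\eta(a)K(c)\big),\qquad k_a=\pi(c_a),\qquad\text{where }c_a:=\eta(a)(c+a-a_0).
\end{equation}

\begin{lemma}\label{pair}
Let $c\ne c'$ have the same mass and let $K(c)=K(c')$. Then $c=\tau e_i+(1-\tau)e_j$ and $c'=(1-\tau)e_i+\tau e_j$ for some $\tau\in\R$ and $i\ne j$. Three distinct vectors with the same mass and the same $K$ are basis vectors.
\end{lemma}
\begin{proof}
We have $\sum_i(c_i-c_i')e_i^2=(c-c')(c+c')$, and the right side has rank at most two. So $c-c'$ is a multiple of some $e_i-e_j$, and division gives $c+c'=e_i+e_j$. This proves the first claim.

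Given a third vector $c''$, we have $c+c''=e_k+e_l$ with $\{k,l\}\ne\{i,j\}$. The vector $c$ has mass $1$ and is supported in both pairs, so it is a basis vector. The same holds for $c'$ and $c''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
Suppose that the rank exceeds $n$. Passing to a subset and changing sign, we may assume that $Y$ consists of $n+2$ affinely independent points, one of which, $a_0$, has mass $1$.

Among the differences of points of equal mass there are $n$ independent ones, $w_1,\dots,w_n$. The polynomial $\Delta(v)=\det(\pi(w_1),\dots,\pi(w_n))$ becomes the determinant of a generic matrix after a real linear change of variables. So it is irreducible, and its real zeros are Zariski dense in its complex zeros.

By Cramer's rule the corresponding linear equations give $x=f(v)/\Delta(v)$, with $f$ homogeneous of degree $n+1$. By persistence this rational function solves all the equations \eqref{F} identically. We claim that it is a polynomial.

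If $Y$ has a point of mass $-1$, then \eqref{bounded} gives $|f(v)|\le C_Y|v|\,|\Delta(v)|$ for all real $v$. So $f$ vanishes on the real zeros of $\Delta$, and $\Delta$ divides $f$. If all points have mass $1$, there is a further independent difference $w_0$. Using it in place of $w_1$ expresses $x$ with a denominator prime to $\Delta$. This proves the claim.

Thus $x$ is linear in $v$. It is also equivariant under the orthogonal group, so $x=\pi(c)$ for some $c\in\R^d$. By \eqref{FK}, $K(c_a)=\eta(a)K(c)$ for all $a\in Y$. No $c_a$ is a basis vector, because $k_a$ is not a site.

Two points $a,a'$ of $Y$ have the same mass. By Lemma \ref{pair},
$$K(c_a)=\tau(1-\tau)(e_i-e_j)^2\ne0 .$$
For any $b\in Y$, compare the mixed terms in $K(c_b)=\pm K(c_a)$. We get $(c_b)_i(c_b)_j\ne0$, and $(c_b)_i(c_b)_k=0$ for $k\ne i,j$. So all the $c_b$ are supported in $\{i,j\}$. Hence $Y$ lies in a coordinate flat of dimension two. Since $|Y|\ge3$, this contradicts Lemma \ref{small}.
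\end{proof}

\end{document}
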